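\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,mathrsfs}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=0pt,topsep=0.4em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PL}{{}^{+}\!\LL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Path}{\mathbb{P}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\s}[1]{\mathsf{#1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\htf}{ht}
\DeclareMathOperator{\spn}{span}

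\begin{document}
\title[The limits of equi-resource preservation]{Existential and positive games:\\ the limits of equi-resource preservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abramsky, Laure and Reggio characterised positive games by positive bisimulations, and deduced an equi-resource Lyndon theorem for modal logic. We determine how far these results extend. We remove the hypothesis on products from their characterisation, and also the faithfulness hypothesis, after a necessary amendment of the game.

For first-order logic, the equi-resource Lyndon theorem holds for quantifier rank $k$, or for $k$ variables, exactly when $k\leq1$. For three-variable sentences, the number of variables of a positive equivalent has no computable bound. In the finite, we construct a first-order sentence preserved under surjective homomorphisms whose positive definitions on $n$-element structures need $\Theta(n)$ variables, even in infinitary logic. This is the largest possible order of growth. We prove the same optimal bound for the \L o\'s--Tarski theorem. In particular, some extension-closed first-order property is not definable in Datalog with negated atoms.
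\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
A preservation theorem turns a closure property of the models of a sentence into a syntactic normal form. Sentences preserved under extensions are equivalent to existential ones (\L o\'s--Tarski), and sentences preserved under surjective homomorphisms to positive ones (Lyndon \cite{Lyn}). Such a theorem is \emph{equi-resource} if the normal form needs no more of a given resource, such as quantifier rank or variables, than the original sentence. The model case is Rossman's homomorphism preservation theorem, which is equi-rank over all structures \cite{Ros08} and over finite ones \cite{Ros25}.

Game comonads \cite{ADW,AS} and arboreal categories \cite{AR} treat these resources uniformly. In this setting, Abramsky, Laure and Reggio \cite[Theorem~8.6]{ALR} proved that Duplicator wins the positive game $\game^+(X,Y)$ exactly when there is a \emph{positive bisimulation} from $X$ to $Y$. They assume that paths are tree-connected, that the path functor is faithful, and that $X\times Y$ exists. Jakl and Reggio \cite{JR} have since made tree-connectedness one of the axioms of arboreal categories.

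The characterisation applies to the modal, Ehrenfeucht--Fra\"iss\'e and pebbling comonads. For the first, it yields an equi-depth Lyndon theorem that is also valid in the finite \cite[Theorem~9.1]{ALR}.\footnote{We mean the implication from preservation to positivity. For the converse, the surjections must satisfy the back condition, as the formula $\Box p$ shows.} This leaves two questions. Are the remaining hypotheses needed? Do the other two comonads also have a Lyndon theorem, and if not, what does positivity cost?

\subsection{Main results}
The first question is answered by means of a \emph{coherent} positive game, in which Duplicator names the arrows between paths that justify her moves (Definition~\ref{d:coherent}).

\begin{theorem}\label{t:axiom}
Let $X,Y$ be any objects of an arboreal category satisfying the tree-connectedness axiom \textup{(T)} of Section~\ref{s:arboreal}. There is a positive bisimulation from $X$ to $Y$ if, and only if, Duplicator wins the coherent positive game. If the path functor is faithful, this is equivalent to her winning $\game^+(X,Y)$. Without faithfulness, the last equivalence can fail.
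\end{theorem}

Most of the paper concerns the second question. Write $\PL^k$ and $\exists\LL^k$ for the positive and existential fragments of \emph{infinitary} $k$-variable logic. A positive sentence of rank $k$ can be rewritten in $\PL^k$, so lower bounds for $\PL^k$ apply to both resources.

\begin{theorem}\label{t:two}
The equi-resource Lyndon theorem holds for quantifier rank $k$, or for $k$ variables, if and only if $k\leq1$. In fact, for every $k$ there is a monadic two-variable sentence of rank $2$ that is preserved under surjective homomorphisms but is not equivalent to a sentence of $\PL^k$, even over finite structures.
\end{theorem}

Let $\var^+_\phi(n)$ be the least $k$ such that some sentence of $\PL^k$ agrees with $\phi$ on all structures with at most $n$ elements. Define $\var^\exists_\phi(n)$ likewise from $\exists\LL^k$. If $\phi$ has the corresponding preservation property in the finite, each of these is at most $n+1$ (Lemma~\ref{l:upper}). We show that this trivial bound has the right order.

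\begin{theorem}\label{t:finite}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item There is a first-order sentence $\phi$, preserved under surjective homomorphisms between finite structures, with $\var^+_\phi(n)=\Theta(n)$.
\item There is a three-variable first-order sentence $\eta$, preserved under extensions of finite structures, with $\var^\exists_\eta(n)=\Theta(n)$.
\end{enumerate}
\end{theorem}

Thus, in the finite, neither classical theorem can be repaired by allowing an infinitary normal form with finitely many variables. Since Datalog with negated atoms is contained in $\bigcup_k\exists\LL^k$ (cf.\ \cite{KV,RW}), it does not define $\eta$.

\begin{theorem}\label{t:three}
There is a vocabulary of unary and binary symbols for which the following hold.
\begin{enumerate}[label=(\arabic*)]
\item Some three-variable sentence $\phi$ is preserved under surjective homomorphisms between finite structures and has $\var^+_\phi(n)=n^{\Omega(1)}$.
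\item There is no computable function $f$ such that every three-variable sentence $\phi$ preserved under surjective homomorphisms between arbitrary structures is equivalent, over finite structures, to a sentence of $\PL^{f(\phi)}$.
\end{enumerate}
\end{theorem}

Theorems~\ref{t:finite}(1) and~\ref{t:three} are proved first for monotonicity in a single unary predicate. In that form, three variables is optimal (Remark~\ref{r:optimal}). We do not determine whether the bound in Theorem~\ref{t:three}(1) can be made linear.

\subsection{Earlier work}
Lyndon's theorem fails in the finite by results of Ajtai and Gurevich \cite{AG}, Stolboushkin \cite{Sto} and Kuperberg \cite{Kup}; see \cite{BCY} for a recent account. Those results exclude \emph{first-order} positive equivalents. On ordered structures, such as Kuperberg's words, every monotone property has a positive infinitary definition with boundedly many variables, so our examples must be of a different kind.

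The \L o\'s--Tarski theorem fails in the finite by Tait \cite{Tait}. Gurevich \cite{Gur} gave another example, and showed that the size of existential equivalents has no computable bound. The equi-variable version is refuted in \cite{RW,GR}. Rosen and Weinstein \cite{RW} observed that the examples of Tait and Gurevich are definable in Datalog with negated atoms. So are the stronger examples of Dawar and Sankaran \cite{DS}. To our knowledge, it has remained open since \cite{RW} whether every extension-closed first-order property lies in some $\exists\LL^k$.

We borrow several ideas. The partial successor relation in Section~\ref{s:exist} is Tait's. Letting an element be ambiguous between several values, and accepting outright when it is too ambiguous, comes from \cite{Kup}. The gadgets are in the style of Cai, F\"urer and Immerman \cite{CFI}. Section~\ref{s:expanders} is an expansion argument of the kind used for resolution width (cf.\ \cite{BW}), and the reduction to three variables adapts the pairing technique of \cite{TG}.

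\subsection{Outline of the paper}
Section~\ref{s:prel} fixes notation, and Section~\ref{s:two} proves Theorem~\ref{t:two}. Section~\ref{s:expanders} provides a strategy for Duplicator on expanders, which is applied to existential fragments in Section~\ref{s:exist} and to positive fragments in Section~\ref{s:pos}. Section~\ref{s:three} proves Theorem~\ref{t:three}. The axiomatic Theorem~\ref{t:axiom} is proved, independently of the rest, in Section~\ref{s:arboreal}.

\section{Preliminaries}\label{s:prel}

\subsection{Logic fragments and games}
Vocabularies are finite and relational, structures are non-empty, and formulas may contain equality, $\top$ and $\bot$. The logic $\LL^k$ allows arbitrary conjunctions and disjunctions but only $k$ variables. A formula is \emph{positive} if it contains no negation. It is \emph{existential} if it contains no universal quantifier and only atoms are negated. For a unary symbol $P$, it is \emph{$P$-positive} if only atoms not involving $P$ are negated. We define $\var^P_\phi(n)$ from the $P$-positive fragment of $\LL^k$. A sentence is \emph{monotone} in $P$ if it remains true when $P$ is enlarged.

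We use three $k$-pebble games from $A$ to $B$, each lasting infinitely many rounds.
\begin{itemize}
\item In the \emph{existential} game, Spoiler plays in $A$, and the pebbled pairs must form a partial isomorphism.
\item In the \emph{positive} game, he plays in either structure, and the pairs must form a partial homomorphism from $A$ to $B$.
\item In the \emph{$P$-positive} game, he plays in either structure, and the pairs must form a partial homomorphism that is a partial isomorphism once $P$ is forgotten.
\end{itemize}
If Duplicator wins one of these games, then every sentence of the corresponding fragment of $\LL^k$ that holds in $A$ holds in $B$. For the first two games, see \cite[\S\S4.2, 5.2]{ALR}. The third is the second played on $A^\#$ and $B^\#$. Here $A^\#$ expands $A$ by the complement $\bar R$ of each relation $R$ other than $P$, \emph{including equality}.

\subsection{Two elementary facts}
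\begin{lemma}\label{l:upper}
If, over finite structures, $\phi$ is preserved under extensions, is preserved under surjective homomorphisms, or is monotone in $P$, then respectively $\var^\exists_\phi(n)$, $\var^+_\phi(n)$ or $\var^P_\phi(n)$ is at most $n+1$.
\end{lemma}
\begin{proof}
For each model of size $m\leq n$, let $\Delta(x_1,\dots,x_m)$ be the conjunction of those literals of its diagram that the fragment allows. In the first case take the disjunction of the sentences $\exists\vec x\,\Delta$. In the other two, take the disjunction of the sentences $\exists\vec x\,(\Delta\wedge\forall y\bigvee_i y=x_i)$.
\end{proof}

The next device is standard. For a sentence $\theta$, let $R$ range over equality and the symbols other than $P$, and put
\[
\s{Clash}\coloneqq\bigvee_R\exists\vec x\,(R\vec x\wedge\bar R\vec x),\quad
\s{Cover}\coloneqq\bigwedge_R\forall\vec x\,(R\vec x\vee\bar R\vec x),\quad
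\theta^\#\coloneqq\s{Clash}\vee(\s{Cover}\wedge\theta).
\]
Clearly $A\models\theta$ if, and only if, $A^\#\models\theta^\#$.

\begin{lemma}\label{l:sharp}
If $\theta$ is monotone in $P$ over all (finite) structures, then $\theta^\#$ is preserved under surjective homomorphisms between all (finite) structures.
\end{lemma}
\begin{proof}
Let $h\colon C\to D$ be a surjective homomorphism with $C\models\theta^\#$ and $D\not\models\s{Clash}$. As $\s{Clash}$ and $\s{Cover}$ are positive, $C\models\s{Cover}\wedge\theta$ and $D\models\s{Cover}$. A tuple outside $R$ in $C$ lies in $\bar R$, so its image lies in $\bar R$ and hence outside $R$. Thus $h$ is a bijection that preserves $P$, and preserves and reflects the other symbols of $\theta$. By monotonicity, $D\models\theta$.
\end{proof}

\section{Quantifier rank two}\label{s:two}

Theorem~\ref{t:two} follows from the two propositions below. Every one-variable sentence is equivalent to one of rank at most $1$, and the case $k=0$ is trivial.

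\begin{proposition}
A sentence $\phi$ of rank $1$ preserved under surjective homomorphisms is equivalent to a positive one-variable sentence of rank $1$.
\end{proposition}
\begin{proof}
The \emph{type} of an element $a$ is the set of symbols $R$ such that $R(a,\dots,a)$. The truth of $\phi$ depends only on the set of realised types. Identify a type $\alpha$ with the conjunction $\alpha(x)$ of its atoms. For $A\models\phi$, let $\delta_A$ be $\bigwedge_\alpha\exists x\,\alpha(x)\wedge\forall x\bigvee_\alpha\alpha(x)$, with $\alpha$ ranging over the types realised in $A$.

Suppose $B\models\delta_A$. Let $Z$ be the set of pairs $(\alpha,\beta)$ with $\alpha\subseteq\beta$, where $\alpha$ is realised in $A$ and $\beta$ in $B$. Define structures $Z_1,Z_2$ on $Z$, with relations holding only on constant tuples, by giving $(\alpha,\beta)$ type $\alpha$ in $Z_1$ and type $\beta$ in $Z_2$. They realise the same types as $A$ and $B$ respectively, and the identity $Z_1\to Z_2$ is a homomorphism. So $B\models\phi$. Hence $\phi$ is equivalent to the disjunction of the finitely many $\delta_A$.
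\end{proof}

\begin{proposition}
For every prime $q$ there is a monadic two-variable sentence of rank $2$, preserved under surjective homomorphisms, that is not equivalent over finite structures to a sentence of $\PL^q$.
\end{proposition}
\begin{proof}
Take a unary symbol $P_p$ for each point $p$ of the affine plane $\mathbb F_q^2$. For an element $x$ of a structure, let $\spn(x)$ be the affine hull of $\{p\mid P_p(x)\}$. It is empty, a point, a line or the plane. Let $\phi$ say that either some span is the plane, or all of the following hold:
\begin{enumerate}[label=(\roman*)]
\item no span is empty;
\item no two distinct elements have the same one-point span;
\item at most $q^2$ distinct spans occur.
\end{enumerate}
This depends only on which types are realised at least once and which at least twice. So $\phi$ can be written with two variables and rank $2$.

Let $h\colon C\to D$ be a surjective homomorphism with $C\models\phi$, and suppose that no span in $D$ is the plane. Since $\spn(x)\subseteq\spn(hx)$, the same is true in $C$, so $C$ satisfies (i)--(iii). Then $D$ satisfies (i). It satisfies (ii), because preimages of a counterexample would be a counterexample in $C$. If $\spn(x)=\spn(x')$, then either $x=x'$, or this span is a line and equals both $\spn(hx)$ and $\spn(hx')$. Hence $\spn(x)\mapsto\spn(hx)$ is a well-defined surjection, and $D$ satisfies (iii).

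Let $A$ consist of the $q^2$ points, with $P_p=\{p\}$. Let $B$ consist of the $q^2+q$ lines, with $P_p$ the set of lines through $p$. Then $A\models\phi$ and $B\not\models\phi$. In the positive $q$-pebble game, Duplicator ensures that the pebbles define a function sending points to lines through them. If Spoiler plays a point that carries another pebble, she repeats her answer. If he plays any other point, she chooses a line through it. If he plays a line, she chooses one of its $q$ points that carries none of the other $q-1$ pebbles.
\end{proof}

\section{Orientations of expanders}\label{s:expanders}

Fix $d\coloneqq2000$ and $t\coloneqq400$. An \emph{expander} is a finite simple $d$-regular graph whose second largest adjacency eigenvalue is at most $100$. Since $2\sqrt{d-1}<90$, Friedman's theorem \cite{Fri} provides an expander on $n$ vertices for every large $n$.

Let $G=(V,E)$ be an expander on $n$ vertices. By the standard spectral bound \cite[\S4]{HLW}, at least $1900\,|S|(n-|S|)/n$ edges leave any $S\subseteq V$. We use two consequences.
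\begin{enumerate}[label=(E\arabic*)]
\item If $n/3\leq|S|\leq2n/3$, then at least $3800n/9>tn$ edges leave $S$.
\item If $|S|\leq n/20$, then at least $1805|S|$ edges leave $S$, so $S$ spans at most $100|S|$ edges.
\end{enumerate}

Let $\Sigma_v$ be the set of ways to choose an endpoint, the \emph{head}, of each edge at $v$, so that $v$ is chosen at most $t$ times. Note that $2\leq|\Sigma_v|\leq2^d$. A \emph{solution} on $U\subseteq V$ is a choice $\sigma$ of heads for all edges meeting $U$, whose restriction $\sigma_v$ to the edges at $v$ lies in $\Sigma_v$ for each $v\in U$. There is no solution on $V$, because $t<d/2$. A player who sees few vertices at a time cannot detect this.

\begin{lemma}\label{l:strategy}
Suppose that $k\leq n/40$ pebbles are placed and moved on $V$, one at a time. Duplicator can maintain a solution $\sigma$ on a set containing the pebbled vertices so that, in each round, $\sigma_v$ is unchanged at every vertex $v$ carrying a pebble that was not moved.
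\end{lemma}
\begin{proof}
Call $U$ \emph{closed} if each vertex outside $U$ has at most $200$ neighbours in $U$. Closed sets are stable under intersection. The closure $\cl(S)$ is obtained from $S$ by repeatedly adding a vertex with more than $200$ neighbours in the current set. If $|S|\leq n/40$, then $|\cl(S)|\leq2|S|$. Indeed, for $S\neq\emptyset$, adding $|S|$ vertices would give a set of size $2|S|$ spanning more than $200|S|$ edges, contrary to (E2).

Duplicator maintains a solution on the closure of the set of pebbled vertices. In each round, she first restricts it to $U\coloneqq\cl(S)$, where $S$ is the set of vertices carrying unmoved pebbles. She must then extend it to $U'\coloneqq\cl(S\cup\{v\})$, where $v$ is the vertex just played.

Put $W\coloneqq U'\setminus U$. By (E2), every non-empty subgraph induced on a subset of $W$ has a vertex of degree at most $200$. Remove such vertices one by one, making each the head of its remaining edges inside $W$. Direct the edges from $W$ to $V\setminus U'$ away from $W$. The edges between $W$ and $U$ already have heads, and each vertex of $W$ is on at most $200$ of them since $U$ is closed. So each vertex of $W$ is a head at most $400$ times.
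\end{proof}

\section{Existential fragments}\label{s:exist}

We prove Theorem~\ref{t:finite}(2) in two steps. First we define a sentence under which every pair of ``twin'' elements must carry an orientation of the whole structure. Then we show that Spoiler, playing in a structure without twins, never sees this orientation.

\subsection{The sentence}
The vocabulary has unary symbols $\s{Min},\s{Max}$, binary symbols $\preceq,S,E_1,\dots,E_d$, and a ternary symbol $H_I$ for each $I\subseteq\{1,\dots,d\}$ with $|I|\leq t$. Write $x\prec y$ for $x\preceq y\wedge\neg(y\preceq x)$, and $C_I(x)$ for $\exists y\exists z\,H_I(x,y,z)$. The existential sentence $\s{Bad}$ says that one of the following holds.
\begin{enumerate}[label=(B\arabic*)]
\item $\preceq$ is not a total preorder.
\item For some $x,y,z$, either $S(x,y)$ and $x\prec z\prec y$, or $\s{Min}(x)$ and $y\prec x$, or $\s{Max}(x)$ and $x\prec y$.
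\item For some $x,y,z$ with $y\neq z$ and $y\preceq z\preceq y$, no $H_I(x,y,z)$ holds.
\item For some $x,y$ and some $i\notin I$, $j\notin J$, we have $E_i(x,y)\wedge E_j(y,x)\wedge C_I(x)\wedge C_J(y)$.
\end{enumerate}
The sentence $\s{Full}$ says that both of the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item $\preceq$ is antisymmetric, $\s{Min}$ and $\s{Max}$ are non-empty, and for each $x$ outside $\s{Max}$ there is $y$ with $S(x,y)$ and $x\prec y$.
\item The $E_i$ are pairwise disjoint graphs of total functions, and their union is symmetric.
\end{enumerate}
Let $\eta\coloneqq\s{Bad}\vee\s{Full}$. Reusing variables in (B4), it can be written with three variables.

\begin{proposition}
The sentence $\eta$ is preserved under extensions of finite structures.
\end{proposition}
\begin{proof}
Since $\s{Bad}$ is existential, it suffices to show that a proper extension $D$ of a finite model $A$ of $\s{Full}$ satisfies $\s{Bad}$. Suppose not. Then $A\not\models\s{Bad}$ as well, so $A$ is a linear order $a_1\prec\dots\prec a_n$ in which $\s{Min}(a_1)$, $\s{Max}(a_n)$ and all $S(a_i,a_{i+1})$ hold.

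Take $z\in D\setminus A$. As (B1) and (B2) fail in $D$, we have $a_i\preceq z\preceq a_i$ for some $i$. As (B3) fails, for each $a\in A$ we can choose $I(a)$ with $D\models C_{I(a)}(a)$. Call a pair $(a,b)\in A^2$ \emph{claimed} if $E_i(a,b)$ for some $i\in I(a)$. By (F2), at most $tn$ pairs are claimed, and $\bigcup_iE_i$ contains exactly $dn$ pairs of $A^2$. As (B4) fails, each of these is claimed or has a claimed reverse. Hence $dn\leq2tn$, which is false.
\end{proof}

\subsection{The game}
\begin{proof}[Proof of Theorem~\ref{t:finite}(2)]
Take an expander on $n$ vertices, order its vertices, and number the neighbours of each vertex. Let $A$ have universe $V$, with $\preceq,S,\s{Min},\s{Max}$ the order, its successor relation and its endpoints. Let $E_i(u,v)$ hold if $v$ is the $i$th neighbour of $u$, and let each $H_I$ be empty. Then $A\models\s{Full}$.

Let $B$ have universe $\{(v,\rho)\mid v\in V,\ \rho\in\Sigma_v\}$, with $\preceq,S,\s{Min},\s{Max}$ pulled back from $A$. Let $E_i((u,\rho),(v,\rho'))$ hold if $E_i(u,v)$ holds in $A$ and $\rho,\rho'$ give $uv$ the same head. For $x=(v,\rho)$, let $I(x)$ be the set of $i$ such that $\rho$ makes $v$ the head of its $i$th edge. Let $H_I(x,y,z)$ hold if $I=I(x)$ and $y,z$ are distinct elements over the same vertex.

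Conditions (B1)--(B3) clearly fail in $B$. Condition (B4) fails because the common head of $uv$ is $u$ or $v$. Also, $\preceq$ is not antisymmetric. Hence $B\not\models\eta$.

In the existential game with $\lfloor n/40\rfloor$ pebbles, Duplicator follows Lemma~\ref{l:strategy} and answers $v$ by $(v,\sigma_v)$. The resulting partial map preserves and reflects each $E_i$, because the $\sigma_v$ come from one solution. No $H_I$ holds on its image, which has at most one element over each vertex. So it is a partial isomorphism. Thus $\var^\exists_\eta(2^dn)>\lfloor n/40\rfloor$ for all large $n$. Lemma~\ref{l:upper} gives the upper bound.
\end{proof}

\section{Positive fragments}\label{s:pos}

This section proves the following result.

\begin{theorem}\label{t:monotone}
There is a first-order sentence $\psi$, monotone in a unary symbol $P$ over finite structures, with $\var^P_\psi(n)=\Theta(n)$.
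\end{theorem}

The previous idea is no longer available, since enlarging $P$ by one element does not force any other information to appear. Instead, each vertex of an expander will be either \emph{pinned} or \emph{spread}, and enlarging $P$ turns pinned vertices into spread ones. Edges between the two kinds acquire a definable orientation. By (E1), this orientation must break a local rule whenever both kinds are numerous. Otherwise one kind has a large majority, and first-order logic can tell which.

\subsection{Frames}
We use the following form of approximate counting.

\begin{fact}[Viola \cite{Vio}]
There is a polynomial-time algorithm that, given a sufficiently large $n$ in unary, outputs a depth-three circuit of unbounded fan-in that accepts all $n$-bit strings with at least $2n/3$ ones and rejects all those with at most $n/3$ ones.
\end{fact}

\begin{lemma}\label{l:skeleton}
There are a first-order sentence $\s{Sk}$, in a vocabulary containing $E$ and $<$, and a first-order sentence $\s{Maj}(R)$ with one further unary symbol $R$, with the following properties.
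\begin{enumerate}[label=(\roman*)]
\item $\s{Sk}$ has a model of every sufficiently large finite size.
\item In a model of $\s{Sk}$ of finite size $n$, the relation $<$ is a linear order and $E$ is an expander. Moreover, $\s{Maj}(R)$ is true if $|R|>2n/3$ and false if $|R|<n/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
On an ordered $n$-element set, name the gates of the $n$th circuit by tuples of a fixed length, and record gate types and wires by relations. As the depth is bounded, a first-order sentence $\s{Maj}(R)$ evaluates the circuit on $R$.

The class of large ordered expanders equipped with these relations is decidable in polynomial time. Indeed, for a $d$-regular graph with adjacency matrix $M$, the eigenvalue condition says that the rational matrix $100I-M+\frac{1900}{n}J$ is positive semidefinite, where $J$ is the all-ones matrix. By Fagin's theorem \cite{Fag}, this class consists of the reducts of the finite models of a first-order sentence $\s{Sk}$.
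\end{proof}

\begin{definition}
A \emph{frame} is a structure whose universe is partitioned into \emph{vertices}, \emph{points}, \emph{lines} and \emph{tokens}, as follows.
\begin{enumerate}[label=(\alph*)]
\item The set $V$ of vertices carries a model of $\s{Sk}$.
\item Each point and each line belongs to one vertex, and each token to one edge.
\item There is an incidence relation between the points and lines of each vertex, and two distinct points lie on at most one common line.
\item Let $e$ be an edge at $v$. Each point $x$ of $v$ selects one token $x(e)$ of $e$. Each line $\ell$ of $v$ assigns an endpoint $\ell(a)$ of $e$ to every token $a$ of $e$.
\item If a point $x$ of $v$ lies on $\ell$, then $\ell(x(e))=v$ for at most $t$ edges $e$ at $v$.
\end{enumerate}
These data are recorded by relations, and frames are axiomatised by a first-order sentence $\s{Fr}$.
\end{definition}

\subsection{The sentence}
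Let $P$ be a subset of a frame, and let $P_v$ be the set of points of $v$ that lie in $P$. We call the vertex $v$
\begin{itemize}
\item \emph{empty} if $P_v=\emptyset$;
\item \emph{pinned} if $P_v$ consists of one point, denoted by $x_v$;
\item \emph{spread} if $P_v$ has at least two points and lies on a line, which is unique by (c) and is denoted by $\ell_v$;
\item \emph{wild} otherwise.
\end{itemize}
The sentence $\s{Over}$ says that one of the following holds.
\begin{enumerate}[label=(O\arabic*)]
\item Some vertex is wild.
\item There are adjacent spread vertices $u,v$ and a token $a$ of $uv$ with $\ell_u(a)\neq\ell_v(a)$.
\item Some pinned $v$ has more than $t$ spread neighbours $u$ with $\ell_u(x_v(uv))=v$.
\end{enumerate}
The sentence $\s{Under}$ says that one of the following holds.
\begin{enumerate}[label=(U\arabic*)]
\item Some vertex is empty.
\item There are adjacent pinned vertices $u,v$ with $x_u(uv)\neq x_v(uv)$.
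\item Some spread $v$ has more than $t$ pinned neighbours $u$ with $\ell_v(x_u(uv))=v$.
\end{enumerate}
Since $t$ is a constant, both sentences are first-order. Let $\s{Pin}$ be the definable set of pinned vertices. With $\s{Maj}$ relativised to $V$, we put
\[
\psi\coloneqq\s{Fr}\wedge\bigl(\s{Over}\vee(\neg\s{Under}\wedge\s{Maj}(\s{Pin}))\bigr).
\]

\begin{lemma}\label{l:updown}
Let $P\subseteq P'$ be subsets of a frame.
\begin{enumerate}[label=(\arabic*)]
\item If $P$ satisfies $\s{Over}$, so does $P'$.
\item If $P'$ satisfies $\s{Under}$, so does $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that no vertex is wild for $P'$. Then none is wild for $P$, and each vertex spread for $P$ is spread for $P'$ with the same line. So (O2) persists. Suppose $v$ witnesses (O3) for $P$. If $v$ is pinned for $P'$, it still witnesses (O3). Otherwise it is spread for $P'$, on a line $\ell_v$ through $x_v$. By (e), one of the more than $t$ neighbours $u$ in (O3) has $\ell_v(x_v(uv))\neq v=\ell_u(x_v(uv))$. This gives (O2) for $P'$.

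(2) We may assume that no vertex is empty for $P$. Then none is empty for $P'$, and each vertex pinned for $P'$ is pinned for $P$ at the same point. So (U2) persists. Suppose $v$ witnesses (U3) for $P'$. If $v$ is spread for $P$, it has the same line and still witnesses (U3). Otherwise it is pinned for $P$, at a point $x_v$ of $\ell_v$. By (e), one of the more than $t$ neighbours $u$ in (U3) has $\ell_v(x_v(uv))\neq v=\ell_v(x_u(uv))$. This gives (U2) for $P$.
\end{proof}

\begin{lemma}\label{l:gap}
If $|V|=n$ is finite and $P$ satisfies neither $\s{Over}$ nor $\s{Under}$, then $|\s{Pin}|<n/3$ or $|\s{Pin}|>2n/3$.
\end{lemma}
\begin{proof}
Every vertex is pinned or spread. Give each edge $uv$ with $u$ pinned and $v$ spread the head $\ell_v(x_u(uv))$. As (O3) and (U3) fail, each vertex is the head of at most $t$ such edges. So at most $tn$ edges leave $\s{Pin}$, and (E1) applies.
\end{proof}

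\begin{proposition}\label{p:monotone}
The sentence $\psi$ is monotone in $P$ on every frame with finitely many vertices.
\end{proposition}
\begin{proof}
It suffices to consider $P\subseteq P'$ with $P_v=P'_v$ for all vertices $v$ but one. Suppose that $P$ satisfies $\psi$ and that $P'$ does not satisfy $\s{Over}$. By Lemma~\ref{l:updown}(1), $P$ does not satisfy $\s{Over}$, so it satisfies $\neg\s{Under}\wedge\s{Maj}(\s{Pin})$. By Lemma~\ref{l:updown}(2), $P'$ does not satisfy $\s{Under}$.

Lemma~\ref{l:gap} therefore applies to both sets. Since $P$ satisfies $\s{Maj}(\s{Pin})$, it pins more than $2n/3$ vertices. So $P'$ pins more than $2n/3-1\geq n/3$ vertices, and hence more than $2n/3$. Thus $P'$ satisfies $\s{Maj}(\s{Pin})$, and so $\psi$.
\end{proof}

\subsection{The game}
\begin{proposition}\label{p:game}
There is a constant $c$ such that every model $V$ of $\s{Sk}$ of finite size $n$ is the vertex part of a frame with at most $cn$ elements, having two expansions $A\models\psi$ and $B\not\models\psi$ with the following property. Duplicator wins the $P$-positive game from $A$ to $B$ with $\lfloor n/40\rfloor$ pebbles, and she answers each vertex by itself.
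\end{proposition}
\begin{proof}
Label the endpoints of each edge $e$ as $e_0,e_1$. Then $\Sigma_v$ is a subset of $\Z_2^{E(v)}$, where $E(v)$ is the set of edges at $v$. Put
\[
\Gamma_v\coloneqq\Z_2^{E(v)}\times\Z_3^{\Sigma_v},\qquad s_\rho\coloneqq(\rho,\delta_\rho)\in\Gamma_v\quad(\rho\in\Sigma_v),
\]
where $\delta_\rho$ is the unit vector at $\rho$. For $x\in\Gamma_v$ and $e\in E(v)$, write $x_e\in\Z_2$ for the coordinate of $x$ at $e$.

The points and the lines of $v$ are two disjoint copies of $\Gamma_v$. The tokens of $e$ are the pairs $(e,b)$ with $b\in\Z_2$. A point $x$ lies on $\ell$ if $x-\ell=s_\rho$ for some $\rho\in\Sigma_v$. Finally,
\[
x(e)\coloneqq(e,x_e),\qquad\ell((e,b))\coloneqq e_{b-\ell_e}.
\]
Suppose $x-\ell=s_\rho$ and $x'-\ell=s_{\rho'}$ with $x\neq x'$. The second component of $x-x'$ is $\delta_\rho-\delta_{\rho'}$. As $1\neq-1$ in $\Z_3$, it determines $\rho$, and hence $\ell$. This proves (c). Also $\ell(x(e))=e_{\rho(e)}$, which proves (e). So we have a frame, of size $O(n)$.

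In $A$, let $P_v\coloneqq\{0\}$ for all $v$. Every vertex is pinned and all selected tokens have the form $(e,0)$. So neither $\s{Over}$ nor $\s{Under}$ holds, and $A\models\psi$. In $B$, let $P_v\coloneqq\{s_\rho\mid\rho\in\Sigma_v\}$. Every vertex is spread on the line $0$, which sends $(e,b)$ to $e_b$. So $\s{Over}$ fails and $\s{Pin}$ is empty, whence $B\not\models\psi$. In both structures, $P$ contains only points.

A solution $\sigma$ on $U\subseteq V$ defines a partial map $h_\sigma$. It fixes all vertices, adds $s_{\sigma_v}$ to the points and lines of each $v\in U$, and sends $(e,b)$ to $(e,b+\sigma(e))$ for each edge $e$ meeting $U$. It permutes its domain. It preserves and reflects the relations of the frame, because it leaves the differences $x-\ell$, $b-x_e$ and $b-\ell_e$ unchanged. It sends the point $0$ of $v$ to $s_{\sigma_v}$, so it maps $P^A$ into $P^B$.

Let the \emph{home} of a vertex be itself, that of a point or line its vertex, and that of a token $(e,b)$ the vertex $e_0$. The map $h_\sigma$ preserves homes, and its action on the elements with home $v\in U$ depends only on $\sigma_v$. Duplicator applies Lemma~\ref{l:strategy} to the homes of the pebbled elements. She answers $z\in A$ by $h_\sigma(z)$, and $z\in B$ by $h_\sigma^{-1}(z)$. After each round the pebbled pairs lie in the graph of the current $h_\sigma$, so she wins.
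\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:monotone} and~\ref{t:finite}(1)]
The sentence $\s{Fr}$ does not mention $P$, so $\psi$ is monotone over finite structures by Proposition~\ref{p:monotone}. By Lemma~\ref{l:sharp}, $\phi\coloneqq\psi^\#$ is preserved under surjective homomorphisms between finite structures. Apply Proposition~\ref{p:game} to the models given by Lemma~\ref{l:skeleton}(i). The pairs $A,B$ and $A^\#,B^\#$ show that $\var^P_\psi(cn)$ and $\var^+_\phi(cn)$ exceed $\lfloor n/40\rfloor$ for all large $n$. Lemma~\ref{l:upper} gives the upper bounds.
\end{proof}

\section{Three variables}\label{s:three}

\subsection{Coding tuples}
\begin{lemma}\label{l:star}
Let $\tau$ be a vocabulary not containing $P$, and let $r\geq1$ bound its arities. There are a vocabulary $\tau^*$ of unary and binary symbols, a computable map $\theta\mapsto\theta^*$ from $r$-variable sentences over $\tau\cup\{P\}$ to three-variable sentences over $\tau^*\cup\{P\}$, and a map $A\mapsto A^*$ on structures with $|A^*|=|A|+|A|^r$, such that:
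\begin{enumerate}[label=(\roman*)]
\item $A\models\theta$ if, and only if, $A^*\models\theta^*$;
\item if $\theta$ is monotone in $P$ over all (finite) structures, so is $\theta^*$;
\item if Duplicator wins the $P$-positive $rk$-pebble game from $A$ to $B$, she wins the $P$-positive $k$-pebble game from $A^*$ to $B^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
The universe of $A^*$ is $A\sqcup A^r$. A unary symbol $D$ names $A$, binary symbols $\pi_1,\dots,\pi_r$ name the graphs of the projections, and $P$ is as in $A$. For $R\in\tau$ of arity $m$, a unary symbol $U_R$ names the tuples whose first $m$ entries are in $R$.

We use variables $y,z$ ranging outside $D$, and a third variable $x$. Abbreviate $\exists x\,(\pi_i(y,x)\wedge\pi_j(z,x))$ by $y_i=z_j$. The three-variable sentence $\s{Ax}$ says that $D$ and its complement are non-empty, that each $\pi_i$ is a total function from the complement to $D$, and that for each $i$,
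\[
\forall y\,\forall x\in D\ \exists z\,\Bigl(\pi_i(z,x)\wedge\bigwedge_{j\neq i}y_j=z_j\Bigr).
\]
In a model $C$ of $\s{Ax}$, every $r$-tuple over $D$ is represented by some element. Define a structure $C^\circ$ on $D$ by restricting $P$, and by letting $R$ consist of the first $m$ entries of the tuples represented by elements of $U_R$.

Translate formulas in the variables $x_1,\dots,x_r$ to formulas in one free variable, commuting with the connectives:
\begin{align*}
(x_i=x_j)^\dagger(y)&\coloneqq(y_i=y_j),\\
P(x_i)^\dagger(y)&\coloneqq\exists x\,(\pi_i(y,x)\wedge P(x)),\\
R(x_{i_1},\dots,x_{i_m})^\dagger(y)&\coloneqq\exists z\,\bigl(U_R(z)\wedge\textstyle\bigwedge_{j\leq m}y_{i_j}=z_j\bigr),\\
(\exists x_i\,\chi)^\dagger(y)&\coloneqq\exists z\,\bigl(\textstyle\bigwedge_{j\neq i}y_j=z_j\wedge\chi^\dagger(z)\bigr).
\end{align*}
Here $\chi^\dagger(z)$ is $\chi^\dagger(y)$ with $y$ and $z$ exchanged. By induction, $\chi^\dagger$ holds of an element of $C$ exactly when $\chi$ holds in $C^\circ$ of the tuple it represents. Put $\theta^*\coloneqq\s{Ax}\wedge\exists y\,\theta^\dagger(y)$.

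Item (i) holds because $A^*\models\s{Ax}$ and $(A^*)^\circ=A$. Item (ii) holds because enlarging $P$ in $C$ does not affect $\s{Ax}$ and only enlarges $P$ in $C^\circ$. For (iii), Duplicator simulates each pebble by $r$ pebbles on the entries of the chosen element, and answers entry by entry.
\end{proof}

\subsection{An uncomputable bound}
Fix a deterministic Turing machine with a one-way infinite tape and an undecidable halting problem. We use the usual description of its computation table.

For an input $w$, let $\chi_w$ say that $<$ is a linear order with a least element, in which every non-maximal element has a successor. Further binary relations give each pair (time, cell) a label, consisting of a tape symbol and possibly a state. The sentence says that the first row is the initial configuration on $w$, that consecutive rows obey the local transition rule, and that no halting state occurs. The $i$th cell is definable with two variables, so neither the vocabulary nor the number of variables of $\chi_w$ depends on $w$.

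Suppose the machine halts on $w$ after exactly $N$ steps. Then \emph{every model of $\chi_w$ is finite}, since in an infinite model the first $\omega$ elements would carry the whole computation. Moreover, \emph{if $N>|w|$, the $N$-element linear order expands to a model}, using the configurations at times $0,\dots,N-1$.

\begin{proof}[Proof of Theorem~\ref{t:three}]
Let $\psi_w$ be the conjunction of $\psi$ with $\chi_w$ relativised to the vertices. Let $\tau$ be the vocabulary of these sentences without $P$, and choose $r$ bounding its arities and their numbers of variables. For $\theta=\psi$ or $\theta=\psi_w$, the sentence $(\theta^*)^\#$ has three variables and a fixed vocabulary of unary and binary symbols.

(1) By Proposition~\ref{p:monotone} and Lemmas~\ref{l:star} and~\ref{l:sharp}, $\phi\coloneqq(\psi^*)^\#$ is preserved under surjective homomorphisms between finite structures. Take $A,B$ from Proposition~\ref{p:game}, with the symbols not in $\psi$ left empty. The structures $(A^*)^\#$ and $(B^*)^\#$ have $O(n^r)$ elements and are separated by $\phi$. Duplicator wins the positive game between them with $\lfloor n/(40r)\rfloor$ pebbles. So $\var^+_\phi(n)=\Omega(n^{1/r})$.

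(2) Suppose that $f$ exists, and put $\phi_w\coloneqq(\psi_w^*)^\#$. Assume that the machine halts on $w$ after $N$ steps. Every model of $\psi_w$ is then a frame with finitely many vertices. So $\psi_w$ is monotone over \emph{all} structures by Proposition~\ref{p:monotone}, and $\phi_w$ is preserved under all surjective homomorphisms.

Let $n_0$ be such that $\s{Sk}$ has models of all finite sizes above $n_0$, and suppose $N>\max(n_0,|w|)$. Take $A,B$ from Proposition~\ref{p:game} with $N$ vertices, and add the computation table to both. Duplicator's strategy still wins, since it fixes the vertices. As in (1), $\phi_w$ is not equivalent over finite structures to a sentence of $\PL^{\lfloor N/(40r)\rfloor}$.

In all cases, therefore, $N\leq\max(n_0,|w|,40r\,f(\phi_w))$. This computable bound on the running time decides the halting problem, a contradiction.
\end{proof}

\begin{remark}\label{r:optimal}
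Omitting the operation $\#$, the proof gives both items for three-variable sentences monotone in $P$ and their $P$-positive equivalents. In this form, neither item holds with two variables.

Indeed, a two-variable sentence $\theta$ is monotone exactly when the two-variable sentence $\theta\to\theta[P\vee Q/P]$ is valid, where $Q$ is a new symbol. By the finite model property \cite{Mor}, monotonicity is therefore decidable, and it is the same over finite and over arbitrary structures. (See \cite{BCY} for this argument in modal logic.) Lyndon's theorem then provides a $P$-positive first-order equivalent, which can be found by searching through proofs.
\end{remark}

\section{Positive arboreal games}\label{s:arboreal}

\subsection{The setting}
Let $\A$ be an arboreal category, in the sense of \cite{AR} or of \cite{JR}. We follow the terminology of \cite[\S6]{ALR} and need two facts.

First, the path embeddings into an object $X$ form a tree $\Path X$, and $\Path$ is a functor to trees and height-preserving monotone maps. The element $\Path f(m)$ is the embedding part of the factorisation of $fm$ \cite[Theorem~3.11]{AR}. Second, a pathwise embedding $f$ is open if, and only if, $\Path f$ is a p-morphism \cite[Proposition~4.2]{AR}. We assume tree-connectedness in the following form.

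\begin{enumerate}[label=(T)]
\item Let $T$ be a tree, and let $D\colon T\to\A$ be a diagram of paths and embeddings. Then $D$ has a colimit $(c_u\colon D(u)\to Z)_{u\in T}$. For every arrow from a path to $Z$, there is a least $u$ such that the arrow factors through $c_u$.
\end{enumerate}

A \emph{positive bisimulation} from $X$ to $Y$ is a diagram
\[
X\xleftarrow{\ f\ }Z_1\xrightarrow{\ h\ }Z_2\xrightarrow{\ g\ }Y
\]
in which $f,g$ are open pathwise embeddings and $\Path h$ is an isomorphism.

The game $\game^+(X,Y)$ is played on pairs $(m,n)\in\Path X\times\Path Y$, starting at the roots. In each round, Spoiler replaces one component by an immediate successor, and Duplicator does the same with the other. She must ensure that, at every position, there exists an arrow $\dom(m)\to\dom(n)$.

Fix representatives for the elements of $\Path X$ and $\Path Y$. For $m\leq m'$, write $\iota$ for the unique embedding with $m'\iota=m$.

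\begin{definition}\label{d:coherent}
The \emph{coherent positive game} is played like $\game^+(X,Y)$, but at each position $(m,n)$, including the initial one, Duplicator must name an arrow $\lambda\colon\dom(m)\to\dom(n)$. Arrows $\lambda,\lambda'$ named at consecutive positions must satisfy $\lambda'\iota=\iota\lambda$.
\end{definition}

\subsection{Positive bisimulations}
The construction in \cite{ALR} carves $Z_1$ and $Z_2$ out of objects derived from $X\times Y$. We build them from the tree of plays instead.

\begin{proof}[Proof of Theorem~\ref{t:axiom}]
Suppose that a positive bisimulation is given. Along with the position $(m,n,\lambda)$, Duplicator keeps a path embedding $z$ into $Z_1$ such that $fz=m$ and $n\lambda$ is the (quotient, embedding) factorisation of $ghz$. She starts with the root of $\Path Z_1$.

Both $\Path f$ and $\Path(gh)$ are p-morphisms. So any move of Spoiler is the image of an immediate successor $z'$ of $z$, and this determines the next position $(m',n',\lambda')$. As $fz'$ is an embedding, we can represent $z'$ so that $fz'=m'$. If $z=z'j$, then $m=m'j$, so $j=\iota$. Hence
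\[
n'\lambda'\iota=ghz'\iota=ghz=n\lambda=n'\iota\lambda.
\]
Since $n'$ is monic, $\lambda'\iota=\iota\lambda$, as required.

Conversely, fix a winning strategy in the coherent game. Let $T$ be the tree of finite plays consistent with it, and let $(m_u,n_u,\lambda_u)$ be the last position of $u\in T$. The assignments $u\mapsto\dom(m_u)$ and $u\mapsto\dom(n_u)$, with the maps $\iota$, are diagrams as in (T). By coherence, the $\lambda_u$ form a natural transformation between them. Let $(Z_1,c_u)$ and $(Z_2,c'_u)$ be their colimits. We obtain arrows $f,g,h$ with
\[
fc_u=m_u,\qquad gc'_u=n_u,\qquad hc_u=c'_u\lambda_u.
\]

We claim that $u\mapsto c_u$ is an isomorphism $T\to\Path Z_1$. Each $c_u$ is an embedding, because $fc_u$ is one. The map is monotone, and $\htf(c_u)=\htf(m_u)=\htf(u)$. So the elements of $\Path Z_1$ below $c_u$ are exactly the $c_s$ with $s\leq u$. By (T), every path embedding into $Z_1$ lies below some $c_u$, so the map is onto. If $c_s\leq c_u$, let $s_0$ be least such that $c_s$ factors through $c_{s_0}$. Then $s_0\leq s$, $s_0\leq u$ and $\htf(s_0)\geq\htf(s)$, whence $s=s_0\leq u$. This proves the claim. In the same way, $u\mapsto c'_u$ is an isomorphism $T\to\Path Z_2$.

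It follows that $f$ and $g$ are pathwise embeddings, and that $\Path f$ and $\Path g$ are the maps $u\mapsto m_u$ and $u\mapsto n_u$. These are p-morphisms, because the strategy answers every move of Spoiler. So $f$ and $g$ are open. Finally, $\Path h(c_u)\leq c'_u$ and the two have equal height, so they coincide. Thus $\Path h$ is an isomorphism.

If $\Path$ is faithful, there is at most one arrow between any two paths, since there is at most one height-preserving map between two finite chains. Coherence is then automatic, and the two games are equivalent. The last assertion of the theorem is shown by the following example.
\end{proof}

\begin{example}
Consider forests in which every node is a root or a child of a root. Each root has a \emph{sort}, $0$ or $1$, and each child has a label in $\{1,2,3\}$. A morphism is a forest morphism that does not decrease sorts, together with a permutation of $\{1,2,3\}$ at each root of its domain. This permutation is the identity if the sort is preserved, and is one of $\alpha=(2\,3)$ and $\beta=(1\,3)$ otherwise. It must send the label of each child of that root to the label of its image. Permutations are composed along with the maps.

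Take the surjective morphisms as quotients, and the injective sort-preserving ones as embeddings. Factorisations are given by images, and pullbacks along embeddings by preimages. Quotients are epic because permutations can be cancelled. So this is a stable proper factorisation system.

Subobjects are downward closed subsets, and paths are chains. An arrow between paths is a quotient exactly when they have the same length. Coproducts are disjoint unions, every object is glued from its branches, and the colimits in (T) are formed by gluing chains along initial segments. In such a colimit, each node first appears at a least index. Hence the category is arboreal and satisfies (T).

Let $X$ have one root of sort $0$, with two children labelled $1$ and $2$. Let $Y$ be the same tree with a root of sort $1$. Duplicator wins $\game^+(X,Y)$ by matching equal labels, since $\alpha$ fixes $1$ and $\beta$ fixes $2$. In the coherent game, she must choose $\alpha$ or $\beta$ when the two roots are matched. Spoiler then plays the child of $X$ whose label is sent to $3$, and she has no answer. So there is no positive bisimulation from $X$ to $Y$.
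\end{example}

\begin{thebibliography}{99}
\bibitem{ADW} S. Abramsky, A. Dawar and P. Wang, \emph{The pebbling comonad in finite model theory}, LICS 2017.
\bibitem{ALR} S. Abramsky, T. Laure and L. Reggio, \emph{Existential and positive games: a comonadic and axiomatic view}, arXiv preprint, March 2025.
\bibitem{AR} S. Abramsky and L. Reggio, \emph{Arboreal categories: an axiomatic theory of resources}, Log. Methods Comput. Sci. \textbf{19} (2023).
\bibitem{AS} S. Abramsky and N. Shah, \emph{Relating structure and power: comonadic semantics for computational resources}, J. Logic Comput. \textbf{31} (2021).
\bibitem{AG} M. Ajtai and Y. Gurevich, \emph{Monotone versus positive}, J. ACM \textbf{34} (1987).
\bibitem{BW} E. Ben-Sasson and A. Wigderson, \emph{Short proofs are narrow---resolution made simple}, J. ACM \textbf{48} (2001).
\bibitem{BCY} J. van Benthem, B. ten Cate and X. Yang, \emph{When do modal definability and preservation theorems transfer to the finite?}, arXiv:2603.12171.
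\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica \textbf{12} (1992).
\bibitem{DS} A. Dawar and A. Sankaran, \emph{Extension preservation in the finite and prefix classes of first order logic}, CSL 2021.
\bibitem{Fag} R. Fagin, \emph{Generalized first-order spectra and polynomial-time recognizable sets}, SIAM--AMS Proc. \textbf{7} (1974).
\bibitem{Fri} J. Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. \textbf{195} (2008).
\bibitem{GR} E. Gr\"adel and E. Rosen, \emph{On preservation theorems for two-variable logic}, Math. Log. Q. \textbf{45} (1999).
\bibitem{Gur} Y. Gurevich, \emph{Toward logic tailored for computational complexity}, Lecture Notes in Math. \textbf{1104} (1984).
\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. \textbf{43} (2006).
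\bibitem{JR} T. Jakl and L. Reggio, \emph{On the axioms of arboreal categories}, arXiv:2603.21841.
\bibitem{KV} Ph. Kolaitis and M. Vardi, \emph{On the expressive power of Datalog: tools and a case study}, J. Comput. System Sci. \textbf{51} (1995).
\bibitem{Kup} D. Kuperberg, \emph{Positive first-order logic on words and graphs}, Log. Methods Comput. Sci. \textbf{19} (2023).
\bibitem{Lyn} R. Lyndon, \emph{Properties preserved under homomorphism}, Pacific J. Math. \textbf{9} (1959).
\bibitem{Mor} M. Mortimer, \emph{On languages with two variables}, Z. Math. Logik Grundlagen Math. \textbf{21} (1975).
\bibitem{RW} E. Rosen and S. Weinstein, \emph{Preservation theorems in finite model theory}, Lecture Notes in Comput. Sci. \textbf{960} (1995).
\bibitem{Ros08} B. Rossman, \emph{Homomorphism preservation theorems}, J. ACM \textbf{55} (2008).
\bibitem{Ros25} B. Rossman, \emph{Equi-rank homomorphism preservation theorem on finite structures}, CSL 2025.
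\bibitem{Sto} A. Stolboushkin, \emph{Finitely monotone properties}, LICS 1995.
\bibitem{Tait} W. Tait, \emph{A counterexample to a conjecture of Scott and Suppes}, J. Symbolic Logic \textbf{24} (1959).
\bibitem{TG} A. Tarski and S. Givant, \emph{A formalization of set theory without variables}, Amer. Math. Soc., 1987.
\bibitem{Vio} E. Viola, \emph{On approximate majority and probabilistic time}, Comput. Complexity \textbf{18} (2009).
\end{thebibliography}

\end{document}
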